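\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\bg}{bg}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

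\title{The degree of the hyperelliptic locus and Painlev\'e III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degree, or Siegel volume, of the hyperelliptic locus in every genus. We prove that the generating series of all hyperelliptic Hodge integrals, when its graph is parametrised by arc length, is the logarithmic derivative of an explicit KdV tau-function. It follows that the degrees are governed by Amsler's solution of the third Painlev\'e equation, and we deduce their large genus asymptotics, including the constant factor. Finally, we extend the asymptotic formula to the Prym loci of ramified double covers of curves of any fixed genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hodge integrals on the hyperelliptic locus}

The first Chern class $\lambda_1$ of the Hodge bundle $\E$ is ample on the Satake compactification of $\mathcal{A}_g$. A subvariety of dimension $N$ therefore has a \emph{degree}, the integral of $\lambda_1^N$, which is $N!$ times its volume in the suitably normalised Siegel metric. For $\mathcal{A}_g$ itself this is given by Siegel's product of zeta values. For loci of Jacobians much less is known. Faber \cite{Fab99} gave an algorithm and computed the first cases, and Grushevsky \cite{Gru04} obtained upper bounds in connection with the Schottky problem.

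This paper concerns the hyperelliptic locus. For $g\ge1$, let $\Hb_g$ be the stack of admissible double covers of rational curves with $2g+2$ unordered branch points. For $g\ge 2$ it maps birationally onto the closure of the hyperelliptic locus in $\M_g$. The degree is
\[
d_g\coloneqq\int_{\Hb_g}\lambda_1^{2g-1}.
\]

Faber--Pandharipande \cite{FP00} computed the integral of $\lambda_g\lambda_{g-1}$ over $\Hb_g$, and suggested that other hyperelliptic Hodge integrals should be accessible as well. Closed formulae have since been found for integrands with one Hodge factor \cite{JPT11} and for special integrands with two \cite{Cav08,Wis08}. General integrands can be treated algorithmically, by the mirror theorem of Coates--Corti--Iritani--Tseng \cite{CCIT09} or by Afandi's recursions \cite{Afa20}. Most recently, Len--Molcho--Nabijou \cite{LMN26} implemented an algorithm for double covers of curves of any genus, and computed the tautological projections of hyperelliptic and Prym loci in low genus.

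The difficulty with $d_g$ is that the number of Hodge factors grows with $g$. To our knowledge, neither the generating series of these numbers nor their rate of growth was known. By contrast, both have long been known for the Weil--Petersson volumes of $\M_{0,n}$, whose generating series is obtained by inverting a Bessel function \cite{Zog93,KMZ96,MZ00}. We solve the corresponding problem for the Siegel metric. The Bessel function is replaced by a Painlev\'e transcendent.

\subsection{A tau-function for hyperelliptic Hodge integrals}

The classes $\ch_{2m}(\E)$ vanish for $m\ge1$ \cite{Mum83}. All Hodge integrals on $\Hb_g$ are therefore encoded in the series
\begin{equation}\label{eq:y}
y(x;t)\coloneqq\sum_{g\ge1}(2g+2)(2g+1)\,x^{2g}\int_{\Hb_g}\Lambda,
\qquad
\Lambda\coloneqq\exp\Biggl(\sum_{m\ge1}\frac{(2m)!\;t_{2m-1}}{(1-4^{-m})B_{2m}}\ch_{2m-1}(\E)\Biggr),
\end{equation}
where $t=(t_1,t_3,\dots)$ and the $B_{2m}$ are Bernoulli numbers. We view the graph of $x\mapsto y(x;t)$ as a formal plane curve. Its arc length and tangent angle are
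\[
u\coloneqq\int_0^x\sqrt{1+(\partial_xy)^2}\,dx,
\qquad
\vartheta\coloneqq\arctan(\partial_xy).
\]
Since $u=x+O(x^3)$, we may regard $x$, $y$ and $\vartheta$ as series in $u$ and $t$.

For a partition $\mu$, let $\bg(\mu)=\sum_{(i,j)\in\mu}(-1)^{i+j}$ be its Berkovich--Garvan rank \cite{BG06}. Define
\[
\tau(u;t)\coloneqq\sum_\mu\ii^{\bg(\mu)}\,\frac{\dim\mu}{|\mu|!}\,u^{|\mu|}\,s_\mu(t).
\]
This is a tau-function of the Korteweg--de Vries (KdV) hierarchy, of hypergeometric type \cite{OS01}.

\begin{introthm}\label{thm:tau}
As series in $u$ and $t$, we have
\[
y+\ii x=\frac{\partial\log\tau}{\partial t_1}.
\]
Moreover, the tangent angle satisfies the sine-Gordon equation $\partial_u\partial_{t_1}\vartheta=4\cos\vartheta$.
\end{introthm}

Thus $y$ and $x$ are the real and imaginary parts of an explicit series, and
\[
\int_{\Hb_g}\Lambda=\frac{1}{2g(2g+1)(2g+2)}\Res_{u=0}\frac{dy}{x^{2g}}.
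\]
These integrals determine the tautological projection of the hyperelliptic locus in the sense of \cite{Fab99,CMOP24}.

\subsection{Painlev\'e III and large genus asymptotics}

At $t=(\frac14,0,0,\dots)$ we have $\Lambda=e^{4\lambda_1}$, and
\[
\partial_xy=\sum_{g\ge1}p_g\,x^{2g-1},
\qquad
p_g\coloneqq2g(2g+1)(2g+2)\frac{4^{2g-1}}{(2g-1)!}\,d_g.
\]
Under this specialisation, the sine-Gordon equation becomes an ordinary differential equation.

\begin{introthm}\label{thm:painleve}
Let $\vartheta(u)$ be the unique power series solution of
\begin{equation}\label{eq:amsler}
\frac{d}{du}\Bigl(u\frac{d\vartheta}{du}\Bigr)=\cos\vartheta,\qquad\vartheta(0)=0.
\end{equation}
Then $\sum_{g\ge1}p_g\,x^{2g-1}=\tan\vartheta(u)$, where $x=u\,\frac{d\vartheta}{du}$. In particular, $p_1=1$, and for $g\ge2$,
\begin{equation}\label{eq:recursion}
\frac{(2g-1)^2}{g}\,p_g
=2\sum_{\substack{i+j+k=g+1\\ i,j,k\ge1}}p_ip_jp_k-\sum_{\substack{i+j=g+1\\ i,j\ge2}}\frac{2j-1}{i}\,p_ip_j.
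\end{equation}
\end{introthm}

For the unknown $e^{\ii\vartheta}$, equation \eqref{eq:amsler} is the third Painlev\'e equation of type $D_8$. The first degrees are listed in Table~\ref{table}. They agree with the classical values $d_2=\int_{\M_2}\lambda_1^3=1/2880$ and $d_3=9\int_{\M_3}\lambda_1^6=9/90720$.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
\toprule
$g$&$1$&$2$&$3$&$4$&$5$&$6$\\
\midrule
$d_g$&$\dfrac1{96}$&$\dfrac1{2880}$&$\dfrac1{10080}$&$\dfrac{31}{362880}$&$\dfrac{1153}{7484400}$&$\dfrac{93917}{194594400}$\\[2ex]
\bottomrule
\end{tabular}
\medskip
\caption{The degree of the hyperelliptic locus.}\label{table}
\end{table}

The solution of \eqref{eq:amsler} extends to all $u\ge0$. Let $u_0$ be the first positive value at which it reaches $\pi/2$, and let $x_0=x(u_0)$. Numerically, $u_0\approx1.862$ and $x_0\approx1.095$.

\begin{introthm}\label{thm:asymptotics}
As $g\to\infty$,
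\[
d_g=\frac12\sqrt{\frac{u_0}{\pi}}\;\frac{(2g-1)!}{g^{7/2}\,(4x_0)^{2g}}\,\bigl(1+O(g^{-1})\bigr).
\]
The last factor has a complete asymptotic expansion in powers of $g^{-1}$.
\end{introthm}

\begin{remark}
Equation \eqref{eq:amsler} describes Amsler's surface, the surface of curvature $-1$ in $\mathbb{R}^3$ that contains two perpendicular lines \cite{Ams55,BE00}. At the point with asymptotic coordinates $(a,b)$, the asymptotic curves meet at the angle $\frac\pi2+\vartheta(ab)$. The growth of $d_g$ is thus determined by the first cuspidal edge $ab=u_0$ of this surface.
\end{remark}

\subsection{Prym loci}

For even $n>0$, let $\Rb_{h,n}$ be the stack of admissible double covers of genus $h$ curves with $n$ unordered branch points. Let $\lambda_1^-$ be the first Chern class of the anti-invariant part of the Hodge bundle. The number
\[
d_{h,n}\coloneqq\int_{\Rb_{h,n}}(\lambda_1^-)^{3h-3+n}
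\]
is the degree of the locus of Prym varieties of these covers, multiplied by the degree of the Prym map. Note that $d_{0,2g+2}=d_g$. The same two constants control these numbers for every $h$.

\begin{introthm}\label{thm:prym}
Fix $h\ge1$, and set $\gamma_h=\frac1{(3h-2)!}\int_{\M_{h,3h-1}}\psi_1^2\cdots\psi_{3h-2}^2>0$. As $n\to\infty$ through even values,
\[
d_{h,n}=\frac{\gamma_h\,(32u_0x_0^4)^{(1-h)/2}}{\Gamma\bigl(\frac{5h-3}2\bigr)}\;
\frac{(3h-3+n)!}{4^{3h-3+n}}\;\frac{n^{(5h-7)/2}}{x_0^{\,n}}\,\bigl(1+O(n^{-1/2})\bigr).
\]
\end{introthm}

We do not treat the regime in which $h$ grows.

\subsection{Strategy of proof}

The class $\Lambda$ defines a two-dimensional Frobenius manifold depending on $t$. By Chiodo's formula \cite{Chi08}, the derivative in $t_k$ is an infinitesimal symmetry in the sense of Givental \cite{Giv01}. We show that it becomes a flow of the sine-Gordon hierarchy when it is taken at fixed $u$ instead of fixed $x$. The underlying reason is that $y\pm u$ are Dubrovin's canonical coordinates \cite{Dub96}. We then solve the flows by determinants, as in the theory of Sato and Segal--Wilson \cite{SW85}.

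Two precedents should be mentioned. The general relation between Givental's symmetries and multi-component KP tau-functions is due to Feigin--van de Leur--Shadrin \cite{FLS10}. The solution of the sine-Gordon equation by factorisation in a loop group is classical, see for instance \cite{Tod05}. Our proof of Theorem~\ref{thm:tau} is direct and does not depend on these results.

The main difficulty in Theorem~\ref{thm:asymptotics} is to exclude singularities on the circle $|x|=x_0$ other than $\pm x_0$, since solutions of Painlev\'e equations have movable poles. We combine the nefness of $\lambda_1$ with a first integral to show that $\sin\vartheta$ is a starlike function of $x$ on the whole disc. Theorem~\ref{thm:prym} then follows by finding the most singular term of the Givental--Teleman graph sum. This last step is modelled on the work of Manin--Zograf \cite{MZ00} in rank one.

\subsection{Outline of the paper}

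Section~\ref{sec:background} collects the facts on double covers and Schur functions that we need. In Section~\ref{sec:hierarchy} we prove Theorem~\ref{thm:tau}, and we also sharpen a polynomiality theorem of Afandi. Theorems~\ref{thm:painleve} and~\ref{thm:asymptotics} are proved in Section~\ref{sec:degree}, and Theorem~\ref{thm:prym} in Section~\ref{sec:prym}.

\subsection*{Notation}

Cohomology has rational or complex coefficients, and $\psi$-classes always refer to the base of a cover. A prime denotes $\partial_x$ and a dot denotes $\partial_u$. The variable $t_k$ has weight $k$. We set
\[
\xi=\sum_{k\text{ odd}}t_kz^k,\qquad e^{\xi}=\sum_{k}\mathsf{h}_k(t)z^k,\qquad s_\mu(t)=\det(\mathsf{h}_{\mu_i-i+j}).
\]
For a series $f$ in $z$, we write $f_-$ for the part with negative powers, and $f_+=f-f_-$. The space $\C^2$ has a bilinear form $(\cdot,\cdot)$ with orthonormal basis $e_0,e_1$, and
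\[
H=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P=\frac{1+H}2.
\]

\section{Double covers and Schur functions}\label{sec:background}

In this section we recall the properties of the Hodge bundle of a double cover, and we write $\tau$ as a determinant.

\subsection{The Hodge bundle of a double cover}

Let $n\ge3$, and let $a\in\{0,1\}^n$ have even sum. Consider the stack of admissible double covers of $n$-pointed stable rational curves, branched at the markings with $a_j=1$. Its coarse moduli space is $\M_{0,n}$, over which it has degree $\frac12$. Hence $\Lambda$ defines a class $\Lambda_a$ on $\M_{0,n}$, with $\Lambda_{(0,\dots,0)}=1$. We set $\Lambda_a=0$ if $a$ has odd sum. With these conventions,
\begin{equation}\label{eq:normalisation}
\int_{\M_{0,2g+2}}\Lambda_{(1,\dots,1)}=2\,(2g+2)!\int_{\Hb_g}\Lambda.
\end{equation}

A boundary divisor $D$ of $\M_{0,n}$ divides the markings into two sets $I$ and $I^c$. Let $a_D\in\{0,1\}$ be the parity of $\sum_{j\in I}a_j$, let $\iota_D$ be the gluing map, and let $\psi_\bullet,\psi_\star$ be the cotangent classes at the node. For odd $k$, put
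\[
\delta_{D,k}=\iota_{D*}\sum_{i+j=k-1}(-1)^j\psi_\bullet^i\psi_\star^j.
\]
We use the following special case of Chiodo's formula.

\begin{theorem}[\cite{Chi08}]\label{thm:chiodo}
For odd $k$, with $B_{k+1}(\cdot)$ the Bernoulli polynomial,
\[
(k+1)!\,\ch_k(\E)=B_{k+1}(0)\,\kappa_k-\sum_{j=1}^nB_{k+1}\bigl(\tfrac{a_j}2\bigr)\psi_j^k+\sum_DB_{k+1}\bigl(\tfrac{a_D}2\bigr)\delta_{D,k}.
\]
\end{theorem}

\begin{lemma}\label{lem:axioms}
The classes $\Lambda_a$ have the following properties.
\begin{enumerate}
\item $\iota_D^*\Lambda_a=\sum_{c\in\{0,1\}}\Lambda_{(a_I,c)}\boxtimes\Lambda_{(a_{I^c},c)}$.
\item $\Lambda_{(a,0)}$ is the pullback of $\Lambda_a$ under the forgetful map.
\item $\frac12\partial_{t_k}\Lambda_a=\bigl(\sum_{a_j=1}\psi_j^k-\sum_{a_D=1}\delta_{D,k}\bigr)\Lambda_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $D$, the Hodge bundle contains the sum of the Hodge bundles of the two sides, and the quotient has trivial rational Chern classes. This gives (1). Property (2) holds because an unbranched marking does not affect the Hodge bundle. For (3), subtract from Theorem~\ref{thm:chiodo} its instance $a=0$, whose left-hand side vanishes. Then use $B_{k+1}(0)-B_{k+1}(\frac12)=2(1-2^{-k-1})B_{k+1}$.
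\end{proof}

\subsection{Genus zero correlators}

\begin{definition}
Define multilinear correlators with values in $\C[t][[x]]$ by
\[
\cor{e_{a_1}\psi^{k_1},\dots,e_{a_n}\psi^{k_n}}
\coloneqq\sum_{\substack{m\ge0\\n+m\ge3}}\frac{x^m}{m!}\int_{\M_{0,n+m}}\Lambda_{(a,1^m)}\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
\]
Define $2\times2$ matrices by
\[
(W_{k,l})_{ab}=\cor{e_a\psi^k,e_b\psi^l},\qquad C_{ab}=\cor{e_1,e_a,e_b},\qquad S_0=1,\qquad S_{l+1}=W_{0,l},
\]
and put $S(z)=\sum_{l\ge0}S_lz^{-l}$.
\end{definition}

By \eqref{eq:normalisation} and Lemma~\ref{lem:axioms}(2), we have $\cor{e_0,e_a,e_b}=\delta_{ab}$ and
\[
S_1=\begin{pmatrix}0&x\\x&2y\end{pmatrix},\qquad C=\begin{pmatrix}0&1\\1&2y'\end{pmatrix},\qquad S|_{x=0}=1.
\]
The following identities are standard in the theory of Frobenius manifolds.

\begin{lemma}\label{lem:standard}
For arbitrary insertions $\alpha,\beta$ we have
\begin{gather}
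\cor{e_a\psi^k,\alpha,\beta}=\cor{S_ke_a,\alpha,\beta},\label{eq:trr}\\
zS'=CS,\qquad S(-z)^TS(z)=1,\label{eq:qde}\\
(-1)^jW_{j,l}=\sum_{i=0}^j(-1)^iS_i^TS_{j+l+1-i}.\label{eq:W}
\end{gather}
\end{lemma}

\begin{proof}
The class $\psi_1$ is the sum of the boundary divisors that separate the first marking from the second and third. Together with Lemma~\ref{lem:axioms}(1), this gives \eqref{eq:trr}. Applying \eqref{eq:trr} to $\cor{e_1,e_a,e_b\psi^l}$ gives $S_{l+1}'=CS_l$.

Next, compute $\cor{e_0,e_a\psi^k,e_b\psi^l}$ in two ways: by \eqref{eq:trr}, and by the string equation, which holds by Lemma~\ref{lem:axioms}(2). For $(k,l)\ne(0,0)$ we find
\[
S_k^TS_l=W_{k-1,l}+W_{k,l-1},
\]
where terms with a negative index are zero. The two remaining identities are alternating sums of these relations.
\end{proof}

\subsection{The tau-function as a determinant}

For $n\ge0$ and $m\in\Z$, set
\[
b_n(z)=z^n\Bigl(\cosh\frac uz+(-1)^n\,\ii\sinh\frac uz\Bigr),
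\qquad
G_{m,n}=[z^m]\,e^\xi b_n\in\C[[u,t]].
\]

\begin{lemma}\label{lem:det}
The determinant $\tau_r=\det(G_{m,n})_{0\le m,n<r}$ agrees with $\tau$ up to terms of weight greater than $r$.
\end{lemma}

\begin{proof}
Put $\varepsilon_j=1$ for even $j$ and $\varepsilon_j=\ii$ for odd $j$. Then
\[
G_{m,n}=\sum_{j\le n}\mathsf{h}_{m-j}(t)\,\frac{\varepsilon_j}{\varepsilon_n}\,\frac{u^{n-j}}{(n-j)!}.
\]
The Cauchy--Binet formula writes $\tau_r$ as a sum over sequences $j_0<\dots<j_{r-1}<r$. These have the form $j_m=m-\mu_{m+1}$ for a partition $\mu$ with at most $r$ parts. By the Jacobi--Trudi formula, the term of $\mu$ is
\[
s_\mu(t)\,\frac{\dim\mu}{|\mu|!}\,u^{|\mu|}\prod_{m=0}^{r-1}\frac{\varepsilon_{m-\mu_{m+1}}}{\varepsilon_m}.
\]
Since $\varepsilon_{j-1}/\varepsilon_j=\ii^{(-1)^j}$, the product equals $\ii^{\bg(\mu)}$.
\end{proof}

In the language of \cite{SW85}, $\tau$ is the tau-function of the span of the $b_n$. The relation $z^2b_n=b_{n+2}$ shows that it is a KdV tau-function.

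\section{Hodge integrals and the sine-Gordon hierarchy}\label{sec:hierarchy}

The goal of this section is to prove Theorem~\ref{thm:tau}. We compute the dependence of $S$ on $t$, first at fixed $x$ and then at fixed $u$.

\subsection{Variation of the Hodge parameters}

\begin{proposition}\label{prop:variation}
Let $M=SPS^{-1}=\sum_{n\ge0}M_nz^{-n}$. For each odd $k$, there are scalar series $\alpha_k,\beta_k\in x\,\Q[t][[x]]$ such that, at fixed $x$,
\[
\partial_{t_k}S=2(z^kM)_-\,S+\frac{\alpha_k}z\,S+\beta_kS'.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:axioms}(3) to $(S_{l+1})_{ab}=\cor{e_a,e_b\psi^l}$, and divide the terms of $\frac12\partial_{t_k}S_{l+1}$ into two groups.

The first group consists of the $\psi$-classes at the markings counted by $x$, and of the divisors that do not separate the two distinguished markings. It contributes
\[
x\cor{e_1\psi^k,e_a,e_b\psi^l}-\sum_{i+j=k-1}(-1)^j\cor{e_1\psi^i}\cor{e_1\psi^j,e_a,e_b\psi^l}.
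\]
By \eqref{eq:trr}, this equals $\cor{v,e_a,e_b\psi^l}$, where
\[
v=xS_ke_1-\sum_{i+j=k-1}(-1)^j\cor{e_1\psi^i}S_je_1.
\]
The vector $v$ vanishes at $x=0$ and does not depend on $a$, $b$ or $l$. Write $2v=\alpha_ke_0+\beta_ke_1$. Using \eqref{eq:trr} again, the contribution of the first group is the matrix $\frac12(\alpha_k+\beta_kC)S_l$.

The second group consists of the $\psi$-classes at the two distinguished markings, and of the divisors that separate them. It contributes
\[
S_{k+l+1}P+PW_{k,l}-\sum_{j=0}^{k-1}(-1)^jS_{k-j}PW_{j,l}
=S_{k+l+1}P-\sum_{j=0}^{k}(-1)^jS_{k-j}PW_{j,l},
\]
where we used that $k$ is odd. By \eqref{eq:qde}, we have $M_n=\sum_{p+i=n}(-1)^iS_pPS_i^T$. Substituting \eqref{eq:W} and putting $n=k-j+i$ turns the last sum into $\sum_{n=0}^kM_nS_{k+l+1-n}$. On the other hand, $SP=MS$ gives $S_{k+l+1}P=\sum_{n=0}^{k+l+1}M_nS_{k+l+1-n}$. The difference is the coefficient of $z^{-l-1}$ in $(z^kM)_-S$. Adding the two groups and using $CS=zS'$ completes the proof.
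\end{proof}

\subsection{Passing to arc length}

The terms $\alpha_k$ and $\beta_k$ can be removed by a normalisation and a change of variable. Put
\[
\Psi=e^{-y/z}S=1+\frac{xK+yH}z+\cdots,\qquad
L=\Psi H\Psi^{-1}=\sum_{n\ge0}L_nz^{-n},\qquad
A=K\cos\vartheta+H\sin\vartheta.
\]

\begin{proposition}\label{prop:lax}
We have $\det\Psi=1$. In the variables $u$ and $t$,
\[
z\,\partial_u\Psi=A\Psi,\qquad\partial_{t_k}\Psi=(z^kL)_-\Psi,\qquad\Psi|_{t=0}=e^{uK/z},\qquad\partial_{t_1}\vartheta=4x.
\]
\end{proposition}

\begin{proof}
Let $N=C-y'=K+y'H$, so that $N=u'A$ and $N^2=(u')^2$. By \eqref{eq:qde}, we have $z\Psi'=N\Psi$, which is the first equation. Since $N$ is traceless and $\Psi|_{x=0}=1$, we get $\det\Psi=1$. At $t=0$ we have $y=0$ and $u=x$, which gives the third equation.

In the variables $x$ and $t$, consider the derivation $\nabla_k=\partial_{t_k}-\beta_k\partial_x$. Since $L=2M-1$, Proposition~\ref{prop:variation} shows that $(\nabla_k\Psi)\Psi^{-1}$ and $(z^kL)_-$ differ by a scalar. Both are traceless, so
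\[
\nabla_k\Psi=(z^kL)_-\Psi.
\]
The coefficient of $z^{-1}$ reads $\nabla_k(xK+yH)=L_{k+1}$. Differentiating in $x$ and using $zL'=[N,L]$, we find
\begin{equation}\label{eq:curvature}
\nabla_kN-\beta_k'N=[N,L_k].
\end{equation}
Multiply by $N$ and take the trace. The right-hand side vanishes, and we get $\nabla_k(u')=\beta_k'u'$, that is, $(\nabla_ku)'=0$. At $x=0$ both $u$ and $\beta_k$ vanish, so $\nabla_ku=0$. Hence $\nabla_k$ is the derivative in $t_k$ at fixed $u$. This proves the second equation.

In the new variables, \eqref{eq:curvature} becomes $\partial_{t_k}A=[A,L_k]$. For $k=1$ we have $L_1=[xK+yH,H]=2xKH$, and therefore
\[
\partial_{t_1}A=4x\,(H\cos\vartheta-K\sin\vartheta).
\]
This is the fourth equation.
\end{proof}

\subsection{The main formula}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The sine-Gordon equation follows from $\partial_{t_1}\vartheta=4x$ and $\partial_ux=\cos\vartheta$. For the formula, consider the matrix
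\[
Y=\Psi\,e^{-\xi H}e^{-uK/z},
\]
whose entries lie in $\C[z^{\pm1}][[u,t]]$. By Proposition~\ref{prop:lax}, it satisfies $\partial_{t_k}Y=-(z^kL)_+Y$ and $Y|_{t=0}=1$. By induction on the degree in $t$, it contains no negative powers of $z$. Write $Y=\sum_{n\ge0}Y_nz^n$. Positive powers of $z$ come only from $e^{-\xi H}$, so all terms of $Y_n$ have weight at least $n$.

Let $J=HK$. This matrix anticommutes with $H$ and $K$. By \eqref{eq:qde} and $\det\Psi=1$,
\[
\Psi(-z)=(\Psi(z)^T)^{-1}=J\Psi(z)J^{-1}.
\]
Hence $Y(-z)=JY(z)J^{-1}$, so $Y_nJ=(-1)^nJY_n$. The row vectors $(\pm\ii,1)$ are eigenvectors of $J$ with opposite eigenvalues. It follows that $(\ii,1)Y_n=q_n\cdot((-1)^n\ii,1)$ for scalar series $q_n$, all of whose terms have weight at least $n$. Since $He_1=e_1$, we obtain
\begin{equation}\label{eq:baker}
1+\frac{y+\ii x}z+O(z^{-2})=(\ii,1)\,\Psi e_1=e^\xi\,(\ii,1)\,Ye^{uK/z}e_1=e^\xi\sum_{n\ge0}q_nb_n.
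\end{equation}

Fix $r\ge1$, and work modulo terms of weight at least $r$. Comparing coefficients in \eqref{eq:baker} gives
\[
\sum_{n<r}G_{m,n}\,q_n\equiv\delta_{m,0}\quad(0\le m<r),
\qquad\quad
\sum_{n<r}G_{-1,n}\,q_n\equiv y+\ii x.
\]
By Cramer's rule, $(y+\ii x)\tau_r$ is congruent to the determinant obtained from $\tau_r$ by replacing the row $m=0$ with the row $m=-1$. That determinant is $\partial_{t_1}\tau_r$. Indeed, $\partial_{t_1}G_{m,n}=G_{m-1,n}$, so differentiating any other row produces two equal rows. We conclude by Lemma~\ref{lem:det}, letting $r\to\infty$.
\end{proof}

\subsection{Polynomiality in the genus}

We record a by-product of \eqref{eq:qde}, which is not used later. Let $\mathbf{i}=(i_1,\dots,i_s)$ have sum $|\mathbf{i}|$, and let $\lambda_{\mathbf{i}}=\lambda_{i_1}\cdots\lambda_{i_s}$. For $\epsilon\in\{1,2\}$ and $n=2g+\epsilon+1$, set
\[
Q_{\mathbf{i}}(g)=2^{|\mathbf{i}|}\int_{\M_{0,n}}\frac{\lambda_{\mathbf{i}}}{1-\psi_n},
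\]
where the cover is branched at the first $2g+2$ markings. For $g=0$ we put $Q_{\mathbf{i}}(0)=\delta_{|\mathbf{i}|,0}$. Afandi \cite{Afa20} proved that $Q_{\mathbf{i}}$ is an integer-valued polynomial of degree at most $|\mathbf{i}|^2+1$.

\begin{proposition}
The polynomial $Q_{\mathbf{i}}$ has degree exactly $2|\mathbf{i}|$, and its coefficients in the basis $\binom gk$ are non-negative.
\end{proposition}

\begin{proof}
Specialise $t$ so that $\Lambda=\prod_{j=1}^s\sum_i(2w_j)^i\lambda_i$. Let $f$ be the sum of the entries in the first row of $S(1)$. By the string equation, $Q_{\mathbf{i}}(g)$ is the coefficient of $w^{\mathbf{i}}x^{2g+\epsilon}/(2g+\epsilon)!$ in $f$. By \eqref{eq:qde}, we have $f''=f+2y'f'$. Hence, for $g\ge0$,
\[
Q_{\mathbf{i}}(g+1)-Q_{\mathbf{i}}(g)=\sum_{r\ge1}\;\sum_{\mathbf{j}\le\mathbf{i},\;|\mathbf{j}|=2r-1}\nu_{\mathbf{j}}\binom{2g+\epsilon}{2r-1}Q_{\mathbf{i}-\mathbf{j}}(g+1-r),
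\qquad
\nu_{\mathbf{j}}=2^{|\mathbf{j}|}\int_{\M_{0,2r+2}}\lambda_{\mathbf{j}}.
\]
The Hodge bundle is nef, so $\nu_{\mathbf{j}}\ge0$ \cite[Chapter~8]{Laz04}. Moreover $\nu_{\mathbf{j}}=1$ if $|\mathbf{j}|=1$. Now
\[
\binom{2g+\epsilon}{2r-1}=\sum_{k\ge r-1}\binom gk\,[q^{2r-1}]\,(1+q)^\epsilon(2q+q^2)^k,
\]
and, for $k\ge r-1$,
\[
\binom gk\binom{g+1-r}l=\sum_m\binom{k+1-r}{l-m}\binom{k+m}k\binom g{k+m}.
\]
Non-negativity follows by induction on $|\mathbf{i}|$. By the same induction, the terms with a given $r$ have degree at most $2|\mathbf{i}|-2r+1$, with equality for $r=1$. This gives the degree.
\end{proof}

Afandi also conjectured that the coefficients of these polynomials are log-concave. We do not prove this.

\section{The degree of the hyperelliptic locus}\label{sec:degree}

In this section we specialise to $\Lambda=e^{4\lambda_1}$ and study the resulting series as analytic functions.

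\subsection{The Painlev\'e equation}

Equation \eqref{eq:amsler} is equivalent to $\vartheta(u)=\int_0^u\frac{dv}v\int_0^v\cos\vartheta$. It therefore has a unique formal solution, which converges near $0$ by the contraction principle. This solution extends analytically along $[0,\infty)$, because $\cos$ is globally Lipschitz on the real line.

\begin{proof}[Proof of Theorem~\ref{thm:painleve}]
Set $t_3=t_5=\dots=0$. Since $\dim\Hb_g=2g-1$, the series $y'$ depends only on $t_1x$. Hence $t_1u$ depends only on $t_1x$, and $\vartheta$ depends only on $t_1u$. Proposition~\ref{prop:lax} then gives $u\,\partial_u\vartheta=t_1\partial_{t_1}\vartheta=4t_1x$. At $t_1=\frac14$ we obtain
\begin{equation}\label{eq:system}
x=u\dot\vartheta,\qquad\dot x=\cos\vartheta,\qquad\dot y=\sin\vartheta.
\end{equation}
This proves the first claim. The system \eqref{eq:system} has the first integral
\begin{equation}\label{eq:integral}
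u\sin\vartheta=y+\frac{x^2}2,
\end{equation}
since both sides vanish at $u=0$ and have the same derivative. Substituting it into $y''=\dot\vartheta/\cos^3\vartheta=x/(u\cos^3\vartheta)$ gives
\begin{equation}\label{eq:ode}
(2y+x^2)\,y''=2x\,y'\,\bigl(1+(y')^2\bigr).
\end{equation}
The coefficient of $x^{2g}$ in this equation is \eqref{eq:recursion}.
\end{proof}

\subsection{Analytic continuation}

From now on $t=(\frac14,0,0,\dots)$. We need one estimate on the real axis.

\begin{lemma}\label{lem:estimate}
The function $\vartheta$ reaches $\pi/2$ at a finite value $u_0$, and is increasing on $[0,u_0]$. Moreover $u_0<2$ and $x_0\ge1$.
\end{lemma}

\begin{proof}
Let $[0,u_0)$ be the maximal interval on which $|\vartheta|<\pi/2$. By \eqref{eq:system}, the function $x$ increases on this interval and $0\le x\le u$. Hence $0<\dot\vartheta\le1$ and $u_0\ge\pi/2$.

For $u\le\pi/2$ we get $\cos\vartheta\ge\cos u$, so $x\ge\sin u$ and $\dot\vartheta\ge1-u^2/6$. Thus $\vartheta(\pi/2)\ge\pi/2-\pi^3/144$. For $\pi/2\le u<u_0$ we have $x\ge1$, so $\dot\vartheta\ge1/u$. It follows that $u_0\le\frac\pi2e^{\pi^3/144}<1.95$.
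\end{proof}

Put $c=\dot\vartheta(u_0)=x_0/u_0$. Near $u_0$, the system \eqref{eq:system} gives
\begin{equation}\label{eq:local}
\cos\vartheta=c\,(u_0-u)+O\bigl((u_0-u)^2\bigr),\qquad x_0-x=\frac c2\,(u_0-u)^2+O\bigl((u_0-u)^3\bigr).
\end{equation}
In particular, $u$ is a holomorphic function of $\sqrt{x_0-x}$ near $x_0$.

\begin{proposition}\label{prop:continuation}
For some $\eta>0$, the series $y$, $u$ and $\vartheta$ extend to holomorphic functions of $x$ on the slit disc
\[
\Delta=\{|x|<x_0+\eta\}\setminus\bigl((-\infty,-x_0]\cup[x_0,\infty)\bigr),
\]
and $\cos\vartheta$ does not vanish on $\Delta$.
\end{proposition}

\begin{proof}
The map $u\mapsto x$ is an analytic diffeomorphism from $[0,u_0)$ to $[0,x_0)$, so $y$ continues analytically along $[0,x_0)$. The coefficients of $y$ are non-negative, because $\lambda_1$ is nef. By Pringsheim's theorem, the series converges for $|x|<x_0$. It is bounded on $[0,x_0)$ by \eqref{eq:integral}, so it converges absolutely on the closed disc $|x|\le x_0$.

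Write $y+x^2/2=x^2(1+\zeta(x))$. The series $\zeta$ has non-negative coefficients and no constant term. By \eqref{eq:integral} and Lemma~\ref{lem:estimate}, on the closed disc we have
\begin{equation}\label{eq:zeta}
|\zeta(x)|\le\zeta(x_0)=\frac{u_0}{x_0^2}-1<1.
\end{equation}
Let $w=\sin\vartheta=x+O(x^3)$. Then $w'=\dot\vartheta=x/u$, and \eqref{eq:integral} gives
\begin{equation}\label{eq:starlike}
\frac{xw'}w=\frac1{1+\zeta}.
\end{equation}
Thus $\log(w/x)$ extends to a $C^1$ function on the closed disc, which is holomorphic inside and real on the real axis. Along the circle $x=x_0e^{\ii\phi}$, equations \eqref{eq:zeta} and \eqref{eq:starlike} give
\[
\frac{d}{d\phi}\arg w=\operatorname{Re}\frac1{1+\zeta}>0.
\]
Moreover $\arg w=\phi$ for $\phi=0,\pi,2\pi$. Hence $w$ is not real at any point $x_1\ne\pm x_0$ of the circle, and in particular $w(x_1)^2\ne1$.

The identity
\begin{equation}\label{eq:pythagoras}
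\bigl(1+(y')^2\bigr)(1-w^2)=1
\end{equation}
holds near $0$, hence on the open disc. It shows that $y'$ stays bounded as $x\to x_1$. Also $2y+x^2\ne0$ at $x_1$, by \eqref{eq:zeta}. Apply Cauchy's existence theorem to \eqref{eq:ode} at points of the open disc tending to $x_1$. The radii of the resulting discs are bounded below, so $y$ continues holomorphically across $x_1$.

Near $x_0$, the function $y$ continues to a slit neighbourhood by \eqref{eq:local}. The same holds near $-x_0$, since $y$ is even. By compactness, $y$ extends to $\Delta$ for some $\eta>0$. After shrinking $\eta$, we may assume that $1+\zeta\ne0$ on $\Delta$.

Since $\Delta$ is simply connected, $w$ extends to $\Delta$ by \eqref{eq:starlike}. Then \eqref{eq:pythagoras} shows that $1+(y')^2$ has no zeros there. The remaining claims follow from $u'=1/\cos\vartheta=\sqrt{1+(y')^2}$ and $\vartheta'=y''/(1+(y')^2)$.
\end{proof}

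\subsection{The asymptotic formula}

We use the transfer theorem of singularity analysis \cite[Theorems~VI.1 and~VI.5]{FS09} in the following form. Let $f$ be odd and holomorphic on $\Delta$, and suppose that near $x_0$ it is a meromorphic function of $\sqrt{x_0-x}$. Then the asymptotic expansion of $[x^m]f$ for odd $m$ is obtained term by term from the expansion of $f$ at $x_0$, with an equal contribution from $-x_0$. A term $(1-x/x_0)^{-s}$ contributes in total
\begin{equation}\label{eq:transfer}
\frac{2\,m^{s-1}}{\Gamma(s)\,x_0^m}\,\bigl(1+O(m^{-1})\bigr),
\end{equation}
where the last factor has a complete expansion in $m^{-1}$. Terms with $s\in\Z_{\le0}$ do not contribute.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
By Proposition~\ref{prop:continuation}, the transfer theorem applies to $y'=\tan\vartheta$. By \eqref{eq:local}, its leading term at $x_0$ is
\[
\frac1{\sqrt{2c\,(x_0-x)}}=\frac1{x_0}\sqrt{\frac{u_0}2}\,\Bigl(1-\frac x{x_0}\Bigr)^{-1/2}.
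\]
Taking $m=2g-1$ and $s=\frac12$ in \eqref{eq:transfer}, we get $p_g\sim\sqrt{u_0/(\pi g)}\;x_0^{-2g}$. The other contributing terms have $s=-\frac12,-\frac32,\dots$, so the corrections form a series in $g^{-1}$. The theorem now follows from the definition of $p_g$.
\end{proof}

\section{The degrees of Prym loci}\label{sec:prym}

In this last section we prove Theorem~\ref{thm:prym}. We follow the conventions of \cite{PPZ15} for the action of $R$-matrices on cohomological field theories (CohFTs) with unit.

\subsection{The graph sum}

For $a\in\{0,1\}^n$, let $\pi_a$ be the map to $\M_{h,n}$ from the stack of admissible double covers branched at the markings with $a_j=1$. It has degree $2^{2h-1}$ if $a$ has even sum, and its source is empty otherwise. Set
\[
\Omega_{h,n}(e_{a_1},\dots,e_{a_n})=2^{1-h}\,\pi_{a*}\,e^{4\lambda_1^-}.
\]
Chiodo's formula holds in every genus. In its exponentiated form (see \cite[Proposition~4]{JPPZ17} and \cite{LPSZ17}), it says that $\Omega$ is a CohFT with unit $e_0$, obtained from its degree zero part by the action of
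\[
R(z)=\operatorname{diag}\bigl(e^{2B_2(0)z},\,e^{2B_2(1/2)z}\bigr)=\operatorname{diag}\bigl(e^{z/3},\,e^{-z/6}\bigr).
\]
Its Frobenius algebra is $\C[\Z/2\Z]$, which is semisimple. Let $\Omega^x$ be the shift of $\Omega$ to the point $xe_1$, and put
\begin{equation}\label{eq:Phi}
\Phi_h(x)\coloneqq\int_{\M_{h,1}}\Omega^x_{h,1}(e_1)=2^{1-h}\sum_{n\ge2\text{ even}}n\,\frac{4^{3h-3+n}\,d_{h,n}}{(3h-3+n)!}\,x^{n-1}.
\end{equation}

In the shifted theory, multiplication by $e_1$ is the matrix $C=y'+u'A$. The canonical coordinates are therefore $y\pm u$, and the normalised idempotents are the unit eigenvectors of $A$:
\[
f_+=e_0\cos\omega+e_1\sin\omega,\qquad f_-=e_0\sin\omega-e_1\cos\omega,\qquad\omega=\frac\pi4+\frac\vartheta2.
\]
By the theorem of Givental and Teleman \cite{Giv01,Tel12}, the theory $\Omega^x$ is obtained from its degree zero part by the action of a matrix $R_x(z)$. This matrix is determined by two conditions: $R_0=R$, and the vectors $R_x(z)f_\pm\,e^{(y\pm u)/z}$ are annihilated by $z\partial_x-C$. Equivalently, the vectors $\varphi_\pm(z)=R_x(z)f_\pm=\sum_{k\ge0}\varphi_{\pm,k}z^k$ satisfy
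\begin{equation}\label{eq:phi}
z\,\dot\varphi_\pm=(A\mp1)\,\varphi_\pm,\qquad\varphi_\pm|_{u=0}=R(z)\,\frac{e_0\pm e_1}{\sqrt2}.
\end{equation}

Put $\rho_\pm=(e_0,f_\pm)$. Explicitly, $\Omega^x_{h,1}(e_1)$ is a finite sum over stable graphs whose vertices are coloured by signs $\sigma$, each graph being divided by the order of its automorphism group. The contributions are as follows.
\begin{itemize}
\item The leg contributes $(e_1,\varphi_\sigma(-\psi))$.
\item An edge contributes $\bigl(\delta_{\sigma,\sigma'}-(\varphi_\sigma(-\psi_\bullet),\varphi_{\sigma'}(-\psi_\star))\bigr)/(\psi_\bullet+\psi_\star)$.
\item A vertex of genus $h_v$ and valency $n_v$ carries any number $m$ of extra markings, which are then forgotten. It contributes $\rho_\sigma^{\,2-2h_v-n_v-m}/m!$.
\item An extra marking contributes $\psi\cdot\bigl(\rho_\sigma-(e_0,\varphi_\sigma(-\psi))\bigr)=(e_0,\varphi_{\sigma,1})\,\psi^2+O(\psi^3)$.
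\end{itemize}

\subsection{The dominant graph}

\begin{lemma}\label{lem:dominant}
The function $\Phi_h$ is holomorphic on $\Delta$. Near $x_0$ it is a meromorphic function of $\sqrt{x_0-x}$, with leading term
\[
\gamma_h\,\Bigl(\frac c4\Bigr)^{3h-2}\Bigl(\frac c2\,(x_0-x)\Bigr)^{(3-5h)/2}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:phi} is linear, and its initial value is entire in $z$. By Proposition~\ref{prop:continuation}, its solution is holomorphic for $(x,z)\in\Delta\times\C^*$. As a function of $u$, it is also holomorphic near the segment $[0,u_0]$. By Cauchy's formula in $z$, both statements hold for the coefficients $\varphi_{\pm,k}$. The graph sum is a polynomial in their entries and in $\rho_\pm^{-1}$. Since $\rho_+\rho_-=\frac12\cos\vartheta$ does not vanish on $\Delta$, the first two claims follow.

At $u_0$ we have $\rho_-=1$, while $\rho_+$ has a simple zero with $\dot\rho_+=-c/2$. By \eqref{eq:local}, we get $\rho_+^2\sim\frac c2(x_0-x)$.

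Each extra marking carries at least $\psi^2$, so a vertex has $m\le3h_v-3+n_v$. It therefore produces a pole in $u$ of order at most $5h_v-5+2n_v$. For a graph with $e$ edges, these bounds add up to
\[
5(h-1-e)+2(2e+1)=5h-3-e.
\]
The order $5h-3$ can thus be reached only by the graph with no edges, coloured by $+$, with $m=3h-2$. For dimensional reasons, this term equals
\[
\gamma_h\,(e_1,f_+)\,(e_0,\varphi_{+,1})^{3h-2}\,\rho_+^{\,3-5h}.
\]
At $u_0$ we have $(e_1,f_+)=1$ and $A=H$. The coefficient of $z$ in \eqref{eq:phi} reads $\dot f_+=(A-1)\varphi_{+,1}$. Pairing it with $e_0$ at $u_0$ gives $\dot\rho_+=-2(e_0,\varphi_{+,1})$. Hence $(e_0,\varphi_{+,1})=c/4$ at $u_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prym}]
The function $\Phi_h$ is odd. By Lemma~\ref{lem:dominant}, we may apply \eqref{eq:transfer} with $m=n-1$ and $s=\frac{5h-3}2$. Since $c=x_0/u_0$, this gives
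\[
\frac1n\,[x^{n-1}]\,\Phi_h=\frac{\gamma_h\,(2^7u_0x_0^4)^{(1-h)/2}}{\Gamma\bigl(\frac{5h-3}2\bigr)}\;\frac{n^{(5h-7)/2}}{x_0^{\,n}}\,\bigl(1+O(n^{-1/2})\bigr).
\]
Comparing with \eqref{eq:Phi} proves the theorem.
\end{proof}

\end{document}
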